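\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\br}{\mathbf R}
\newcommand{\bc}{\mathbf C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\st}{\Sigma_2}
\newcommand{\wt}{\widetilde}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
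\newcommand{\fn}{\mathfrak n}
\numberwithin{equation}{section}

\begin{document}

\title[Solvability and brackets]{Solvability and brackets of the refined principal symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the solvability of pseudodifferential operators with analytic symbols and multiple characteristics, under a non-trapping hypothesis which replaces principal type. The condition is an inequality between repeated Poisson brackets of the real and imaginary parts of the symbol, and is a non-homogeneous form of condition~$(\Psi)$. It is necessary also without the non-trapping hypothesis. The result applies when a complex principal symbol vanishes of any finite order at an involutive manifold with localization of principal type, and the subprincipal symbol has no double zeros on the leaves. The limits of the Hamilton vector field need not be real. For real double characteristics in this class we obtain the converse of the nonsolvability theorems of Mendoza and Uhlmann.
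\end{abstract}

\maketitle

\section{Introduction}

We shall study the solvability of a pseudodifferential operator $P$ at points where its principal symbol $p$ has multiple zeros. Recall that $P$ is called solvable at a compact set if
\begin{equation}
Pu=f
\end{equation}
can be solved by a distribution near that set for all smooth $f$ satisfying finitely many linear conditions. When $P$ is of principal type the local problem is settled. By \cite[Section~26.4]{Ho} and \cite{D1}, solvability is then equivalent to the Nirenberg--Treves condition $(\Psi)$. This forbids sign changes of $\im(cp)$ from $-$ to $+$ along the oriented bicharacteristics of $\re(cp)$, for any smooth $c\ne0$.

On the set $\st$ where $p=dp=0$ the subprincipal symbol $p_s$ enters, and one expects some version of $(\Psi)$ for the \emph{refined principal symbol} $p+p_s$. The most studied case is that of an involutive manifold $\st$. Sums and differences of squares were treated by Popivanov \cite{Po}. For real $p$ with nondegenerate indefinite transversal Hessian, Mendoza and Uhlmann \cite{MU1} and Mendoza \cite{Me} proved nonsolvability when $\im p_s$ changes sign on a limit of bicharacteristics. Dencker extended this to general limit bicharacteristics of real symbols in \cite{D2}, and to complex symbols in \cite{D3}. The latter paper assumes that the normalized Hamilton field becomes real at a prescribed rate, and that its linearization is bounded on certain Lagrangean spaces. Necessary conditions when $p_s$ is essentially constant on the leaves of $\st$ are given in \cite{D4,D5}.

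Less is known about sufficiency. Mendoza and Uhlmann \cite{MU2} proved solvability in their case when $\im p_s\ne0$. Dencker \cite{D6} proved it under a sign condition on $\im p_s$ for real nondegenerate double characteristics, when $\re p_s$ is of principal type and constant on the leaves. For complex $p$ it has not been clear what the right condition should be. The symbol $p+p_s$ is only determined modulo terms of the size of the Hamilton field $H_p$, so small sign changes have to be allowed. Moreover, large sign changes of a non-homogeneous symbol can be harmless when its Hamilton field is complex, see Example~\ref{deepex}.

In this paper we shall determine the condition when the symbols are analytic. It is the inequality \eqref{psi} between repeated Poisson brackets, and it says that no rescaling of the symbol converges to $\tau+iq(t)$ with $q$ a polynomial of odd degree and positive leading coefficient. Our main result, Theorem~\ref{mainthm}, is that this condition is necessary for solvability, and that it is sufficient when the operator is non-trapping. Theorem~\ref{invthm} gives the resulting characterization for complex involutive characteristics of any multiplicity. We do not treat general smooth symbols, so the results quoted above are not contained in ours. Without the non-trapping hypothesis solvability need not be determined by $p+p_s$ at all, see Example~\ref{trapex}.

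The proofs combine several known ideas. The sizes of the brackets are measured as in the theorem of Egorov and H\"ormander on subellipticity \cite[Chapter~27]{Ho}, where the one and two dimensional models of Section~\ref{model} also appear. The limit set in Section~\ref{limit} is a non-homogeneous version of the cone of Helffer and Nourrigat \cite{HN,No1,No2}. Their conjectures on maximal hypoellipticity for vector fields were proved in \cite{AMY,Mo}; those results are not used here. Our estimate is obtained by a scaling argument as in Simon \cite{Si}. The Liouville theorem it requires is proved with FBI transforms built from first integrals as in \cite{BCT}, and with the relation between $(\Psi)$ and subharmonicity which underlies \cite{Tr}. The approximate solutions come from a null solution on a nilpotent group, as in \cite{CR}.

\section{Statement of results}

Let $P\in\Psi^m_{1,0}(\br^n)$ be properly supported with Weyl symbol $\sigma_P$, where $m$ is rational. We write $X=(x,\xi)$, and identify a compact set $K\subset S^*\br^n$ with the cone it generates. We use the Weyl calculus of \cite[Sections~18.4--18.6]{Ho}. The notation $A\ls B$ means $A\le CB$, and $A\cong B$ means $A\ls B\ls A$.

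\begin{defn}\label{scaledef}
A \emph{scale} consists of a $\sigma$ temperate metric $g$ and a $\sigma,g$ temperate weight $\omega\in S(\omega,g)$, comparable to a globally subanalytic function, such that
\begin{equation}
g\gs g_0=|dx|^2+\w\xi^{-2}|d\xi|^2,\qquad h=(\sup g/g^\sigma)^{1/2}\le\w\xi^{-c_0},\qquad \omega^{\pm1}\ls\w\xi^{C}
\end{equation}
with $c_0>0$. We say that $P$ is \emph{analytic at this scale} in an open cone $\Omega$ if
\begin{equation}\label{symb}
\sigma_P=a+r,\qquad a\in S(\omega/h,g),\quad r\in S(\omega,g)\qquad\text{in $\Omega$ for $|\xi|\ge1$},
\end{equation}
where $a$ is a finite sum of real analytic complex valued functions which are homogeneous in $\xi$ of rational degrees.
\end{defn}

Thus $\omega$ bounds the length of $H_a$, and $r$ is an arbitrary smooth lower order term. Note that $h\gs\w\xi^{-1}$ and $S^0_{1,0}\subset S(1,g)$.

\begin{exe}\label{scaleex}
Any classical operator with analytic principal symbol is analytic at the scale $(g_0,\w\xi^{m-1})$. If $p$ and $p_s$ are analytic and $p$ vanishes of order $\kappa\ge2$ when $\xi'=0$, where $\xi=(\xi',\xi'')$, then we can take $a=p+p_s$ and
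\begin{equation}\label{invscale}
\varrho^2=|\xi'|^2+\w\xi^{2-2/\kappa},\qquad g=|dx|^2+\varrho^{-2}|d\xi|^2,\qquad \omega=\w\xi^{m-\kappa}\varrho^{\kappa-1}.
\end{equation}
In fact, $h=1/\varrho$, Taylor's formula gives $p\in S(\omega/h,g)$, and we have $\omega/h\ge\w\xi^{m-1}$ and $\omega\ge\w\xi^{m-2+1/\kappa}$.
\end{exe}

Put $a_1=\re a$, $a_2=\im a$ and $H_i=H_{a_i}$, where $H_fu=\{f,u\}=\partial_\xi f\partial_xu-\partial_xf\partial_\xi u$. For $I=(i_1,\dots,i_j)\in\{1,2\}^j$ let $|I|=j$ and
\begin{equation}
H_I=H_{i_1}\cdots H_{i_j},\qquad a_I=H_{i_1}\cdots H_{i_{j-1}}a_{i_j},\qquad \mu_j=\max_{|I|=j}|a_I|^{1/j}.
\end{equation}

\begin{defn}
The symbol $a$ satisfies \emph{condition $(\Psi_\omega)$} in a cone if for every odd $k\ge1$ and every $\varepsilon>0$ there exist $C$ and $N$ such that
\begin{equation}\label{psi}
H_{\re za}^k\im za\le\Big(\varepsilon\sum_{j\le k+1}\mu_j+C\sum_{k+1<j\le N}\mu_j+C\omega\Big)^{k+1}
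\end{equation}
in this cone when $|\xi|\ge1$, for all $z\in\bc$ with $|z|=1$.
\end{defn}

Thus a bracket of the wrong sign is permitted only where it is dominated by $\omega$ or by longer brackets, or is negligible compared with brackets of at most the same length.

\begin{defn}\label{trapdef}
We say that $a$ is \emph{non-trapping} at $K$ if there are finitely many real $\varphi_i\in C^\infty$, homogeneous of degree $0$ and vanishing on $K$, constants $N$ and $c>0$, and a conic neighborhood of $K$, with the following property. If $X_\nu$ is a sequence in this neighborhood such that $|\xi_\nu|\to\infty$ and each $\mu_j/\omega$ is bounded on $X_\nu$, then
\begin{equation}\label{nontrap}
\liminf_{\nu\to\infty}\ \sum_i\sum_{1\le|I|\le N}\omega^{-|I|}|H_I\varphi_i|(X_\nu)\ge c.
\end{equation}
\end{defn}

This says that the limit bicharacteristics of $a/\omega$ leave $K$. If $K$ lies in one fiber, it suffices that $|\partial_\xi a|/\omega+h|a|/\omega\gs1$ near $K$ for large $\xi$.

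\begin{defn}
As in \cite[Section~26.4]{Ho}, we call $P$ \emph{microlocally solvable} at $K$ if there is an integer $s$ such that for each $f\in H^{loc}_{(s)}$ one can find $u\in\mathcal D'$ with $\wf(Pu-f)\cap K=\emptyset$.
\end{defn}

Solvability at a point $x_0$ is the same as microlocal solvability at $S^*_{x_0}\br^n$, by \cite[Theorem~26.4.2]{Ho}. We can now state the main result.

\begin{thm}\label{mainthm}
Let $P$ be analytic at the scale $(g,\omega)$ in a conic neighborhood of the compact set $K\subset S^*\br^n$.
\begin{enumerate}
\item[(a)] If $P$ is microlocally solvable at $K$, then $a$ satisfies $(\Psi_\omega)$ in a conic neighborhood of $K$.
\item[(b)] If $a$ satisfies $(\Psi_\omega)$ in a conic neighborhood of $K$ and is non-trapping at $K$, then $P$ is microlocally solvable at $K$. For $f\in L^2$ one can take $u=(\chi/\omega)^wv$ with $v\in L^2$ and $\chi\in S^0_{1,0}$.
\end{enumerate}
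\end{thm}

An operator of principal type is non-trapping at every point for the scale $(g_0,\w\xi^{m-1})$. In that case $(\Psi_\omega)$ is therefore equivalent to $(\Psi)$. The regularity in (b) then fails for some smooth symbols satisfying $(\Psi)$, by \cite{Le}.

Now let $P$ be classical with $p$ and $p_s$ analytic. Assume that $p$ vanishes of order $\kappa\ge2$ on a conic, nonradial, involutive analytic manifold $\st$, and let $Q(X,\eta)$ be its Taylor term of order $\kappa$ in the normal directions $\eta$ at $X\in\st$. At a point $X_0\in\st$ we shall assume that
\begin{gather}
\partial_\eta Q(X_0,\eta)\ne0\quad\text{for real $\eta\ne0$},\label{hyp1}\\
\text{the restriction of $p_s$ to the leaf through $X_0$ has no double zero at $X_0$}.\label{hyp2}
\end{gather}
Condition \eqref{hyp1} says that the localization of $p$ is of principal type, which is the model case in \cite{D3}. Condition \eqref{hyp2} means that $p_s(X_0)\ne0$ or that $dp_s(X_0)\neq0$ on the leaf.

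\begin{thm}\label{invthm}
Assume \eqref{hyp1} and \eqref{hyp2}. Then $P$ is microlocally solvable at $X_0$ if and only if $a=p+p_s$ satisfies $(\Psi_\omega)$ in a conic neighborhood of $X_0$ with
\[
\omega=|\partial_\xi p|+|\partial_xp|/|\xi|+|\xi|^{m-2+1/\kappa}.
\]
In that case the loss is at most $2-1/\kappa$ derivatives.
\end{thm}

\begin{cor}\label{realcor}
Let $p$ be real, $\kappa=2$ and $Q(X_0,\cdot)$ nondegenerate and indefinite, and assume \eqref{hyp2}. Then $P$ is microlocally solvable at $X_0$ if and only if $X_0$ has a neighborhood in $\st$ in which $\im p_s$ does not take both signs on any leaf.
\end{cor}

\begin{exe}
Let $P=(D_1+iD_2)^2+b(x)D_3+c(x)$ in $\br^3$, with $b$ analytic, $b(0)\ne0$ and $c\in C^\infty$. The normalized Hamilton field has no real limits. We claim that $P$ is solvable at $0$ if and only if $(\partial_1-i\partial_2)b\equiv0$ near $0$.

Use \eqref{invscale} with $\kappa=2$, and put $\zeta=\xi_1+i\xi_2$ and $a=\zeta^2+b\xi_3$. Then $|\partial_\xi a|\cong\omega$ where $h|a|/\omega$ is small and $\xi$ is large, so $a$ is non-trapping at $S^*_0\br^3$. We have
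\[
\{\re a,\im a\}=2\xi_3\im\big(\bar\zeta(\partial_1-i\partial_2)b\big)\quad\text{modulo } S(\omega^2,g).
\]
If the first term vanishes identically, then $\mu_j\ls\omega$ for $j\ge2$ and \eqref{psi} holds. Otherwise, at points $x$ arbitrarily close to $0$, one of the four choices $\xi_3=\pm\lambda$, $\zeta=\pm(-b\xi_3)^{1/2}$ gives $a=0$ and $\{\re a,\im a\}\cong\omega^2/h$ as $\lambda\to\infty$. Since $\mu_j\ls\omega h^{-1/j}$, \eqref{psi} fails for $k=1$.
\end{exe}

\begin{exe}\label{deepex}
Let $a=\tau+i\big(\xi+t(\eta^\beta-x^2\eta)\big)$ near $(t,x,y;\tau,\xi,\eta)=(0;0,0,1)$, where $0<\beta<1$ is rational, and take the scale $(g_0,1)$. On the bicharacteristic $x=\tau=\xi=0$ of $\re a$ we have $\im a=t\eta^\beta$. This changes sign from $-$ to $+$, and its integrals on both sides grow as a power of $\eta$. Nevertheless $a^w$ is microlocally solvable exactly when $\beta\le1/2$. In fact, the left side of \eqref{psi} is $\eta^\beta-x^2\eta$ for $k=1$ and is $\le0$ for odd $k\ge3$. Also $\mu_4^4=2\eta$, $\mu_j=0$ for $j>4$, and $\mu_1=\mu_3=0$ when $t=x=\tau=\xi=0$.
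\end{exe}

\begin{exe}\label{trapex}
The operators $P_c=D_1^2-D_2^2+(x_1^2-x_2^2)D_3+c$ have the same refined principal symbol, and satisfy \eqref{hyp1} but not \eqref{hyp2} at $X_0=(0;0,0,1)$. Here $P_i$ is solvable, since $\mn u\le\mn{P_i^*u}$. But $P_0=P_0^*$ annihilates $\exp(i\lambda x_3-\sqrt\lambda(x_1^2+x_2^2)/2)$, and smooth superpositions over $\Lambda\le\lambda\le2\Lambda$ violate \eqref{solvest} below as $\Lambda\to\infty$. Thus \eqref{hyp2} cannot be omitted.
\end{exe}

\begin{rem}\label{solvrem}
By \cite[Lemma~26.4.5]{Ho}, microlocal solvability at $K$ implies the following. For any bounded open $O$ containing the projection of $K$ there are integers $s$, $s'$ and a pseudodifferential operator $B$ with $\wf(B)\cap K=\emptyset$ such that
\begin{equation}\label{solvest}
\mn u_{(-s)}\le C\big(\mn{P^*u}_{(s')}+\mn u_{(-s-n)}+\mn{Bu}\big),\qquad u\in C_0^\infty(O).
\end{equation}
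Here $\mn\cdot_{(s)}$ is the Sobolev norm and $\mn\cdot$ the $L^2$ norm.
\end{rem}

In Section~\ref{limit} we express $(\Psi_\omega)$ in terms of a limit set in the dual of a nilpotent Lie algebra. We prove a regularity theorem on the corresponding group in Section~\ref{model}, and use it to estimate $P^*$ in Section~\ref{apriori}. In Section~\ref{approx} we construct functions violating \eqref{solvest} when the condition fails. The proofs are completed in Section~\ref{pfsect}.

\section{The limit set}\label{limit}

Fix a closed conic neighborhood $V_0\subset\Omega$ of $K$ whose base is compact and semianalytic.

\begin{lem}\label{finlem}
There exists $N$ such that for every $I$
\[
\omega^{-|I|}|a_I|\le C_I\sum_{|J|\le N}\omega^{-|J|}|a_J|\qquad\text{in $V_0$ when $|\xi|\ge1$}.
\]
\end{lem}

\begin{proof}
Given $X$, put $\lambda=|\xi|$ and choose a linear map $M$ with $g_X(My)=|y|^2$. Since $g\gs g_0$, the matrix $M'$ obtained by dividing the $\xi$ rows of $M$ by $\lambda$ is bounded. Let $m_i$ be the degrees of the terms of $a$, and $m_0$ the largest one. Let $F_\alpha$ be the real and imaginary parts of the Taylor coefficients of $\lambda^{-m_0}a(X+My)$ at $y=0$. They are fixed polynomials in $M'$ and the numbers $\lambda^{m_i-m_0}\in[0,1]$, with coefficients analytic in $(x,\xi/\lambda)$.

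The ring of germs of analytic functions on a compact semianalytic set is Noetherian \cite{Fr}. So the $F_\alpha$ lie in a Noetherian ring $\mathcal R$, and $F_\alpha=\sum_\beta U_{\alpha\beta}F_\beta$ with $U_{\alpha\beta}\in\mathcal R$ and $\beta$ in a fixed finite set. The corresponding Taylor coefficients of $h(X)\omega(X)^{-1}a(X+My)$ then satisfy $c_\alpha=\sum U_{\alpha\beta}c_\beta$, and the finite vector $c=(c_\beta)$ is bounded by \eqref{symb}. In the $y$ coordinates the Poisson tensor is $h(X)\Pi$ with a bounded matrix $\Pi$. Hence $h\omega^{-|I|}a_I(X)$ is the value of a fixed element of $\mathcal R[c,\Pi]$ at a point in a fixed compact set. The ideal generated by these elements is generated by finitely many of them, which proves the lemma.
\end{proof}

Let $\ff=\bigoplus\ff_j$ be the free real Lie algebra on $E_1$, $E_2$, graded by the length of the brackets. For a complex function $f$ on a symplectic manifold, let $Z\mapsto f_Z$ be the homomorphism from $\ff$ to the Poisson algebra with $f_{E_1}=\re f$ and $f_{E_2}=\im f$. Thus $a_Z\in S(\omega^j/h,g)$ for $Z\in\ff_j$.

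Let $\fg$ be the quotient of $\ff$ by the terms of degree $>N$. We identify it with $\bigoplus_{j\le N}\ff_j$, and let $G$ be the simply connected group. A number $z\in\bc\setminus0$ acts by the automorphism which multiplies $E_1+iE_2$ by $z$. We denote the actions on $G$ and $\fg^*$ by $z\cdot\gamma$ and $z\cdot\ell$; a number $r>0$ multiplies the part of degree $j$ by $r^j$. Define $\ell_{z,X}\in\fg^*$ by $\ell_{z,X}(Z)=(za)_Z(X)$. Lemma~\ref{finlem} gives
\begin{equation}\label{high}
|(za)_Z(X)|\le C_Z|z|\omega(X)\,|\ell_{z,X}|\qquad\text{if $Z\in\ff_j$, $j>N$ and $|z|\omega(X)\le1$}.
\end{equation}

\begin{defn}
Let $V$ be a closed conic neighborhood of $K$ in the interior of $V_0$. The \emph{limit set} $\Gamma\subset\fg^*$ consists of all limits of sequences $\ell_{z_\nu,X_\nu}$ with $z_\nu\in\bc$, $|\xi_\nu|\ge1$ and $z_\nu\omega(X_\nu)\to0$, such that the homogeneous distance from $X_\nu$ to $V$ tends to $0$. Its \emph{asymptotic cone} $\Gamma_\infty$ consists of all limits of $\ell_\nu/M_\nu$ with $\ell_\nu\in\Gamma$ and $M_\nu\to+\infty$.
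\end{defn}

We have $0\in\Gamma$, and a nonzero limit requires $|\xi_\nu|\to\infty$.

\begin{lem}\label{invlem}
The sets $\Gamma$ and $\Gamma_\infty$ are closed, and invariant under $\bc\setminus0$ and under the maps $\ell\mapsto\ell\circ\Ad\gamma$, $\gamma\in G$.
\end{lem}

\begin{proof}
Only the last statement needs a proof. Let $\ell=\lim\ell_{z_\nu,X_\nu}\ne0$, and let $X_\nu(t)$ be the integral curve from $X_\nu$ of the Hamilton field of $(z_\nu a)_{E_i}$. This field has $g$ length $O(|z_\nu|\omega)$, so the $g$ distance from $X_\nu(t)$ to $X_\nu$ tends to $0$ for bounded $t$. The derivative of $(z_\nu a)_Z$ along the curve is $(z_\nu a)_{[E_i,Z]}$. By \eqref{high} and Gronwall's lemma, $\ell_{z_\nu,X_\nu(t)}\to\ell\circ e^{t\ad E_i}$.
\end{proof}

Put $\fn=\br E_2+[\fg,\fg]$, $\mathcal N=\exp\fn$ and
\[
Y_j=(\ad E_1)^jE_2,\qquad Y(t)=e^{t\ad E_1}E_2,\qquad q_\ell(t)=\ell(Y(t)).
\]
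The $Y_j$ generate $\fn$, and $[\fn,\fn]$ is spanned by the brackets containing $E_2$ at least twice. For $k<N$ let $\ell_k^0\in\fg^*$ vanish on $E_1$ and $[\fn,\fn]$ and satisfy $\ell^0_k(Y_j)=\delta_{jk}$. It represents the symbol $\tau+it^k/k!$ at the origin.

\begin{prop}\label{equivprop}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] If $k$ is odd and $\ell\in\Gamma$ vanishes in degrees $>k+1$, then $\ell(Y_k)\le0$.
\item[(ii)] If $\ell\in\Gamma_\infty$ and $\ell(E_1)=0$, then $q_\ell$ has no sign change from $-$ to $+$.
\item[(iii)] There is no $\ell\in\Gamma$ vanishing on $E_1$ and $[\fn,\fn]$ for which $q_\ell$ has odd degree and positive leading coefficient.
\end{enumerate}
They imply $(\Psi_\omega)$ in $V$, and follow from $(\Psi_\omega)$ in a conic neighborhood of $V$.
\end{prop}

\begin{proof}
If (i) fails for $\ell=\lim\ell_{z_\nu,X_\nu}$, then $|z_\nu|\mu_j(X_\nu)$ is bounded for $j\le k+1$. It tends to $0$ for all $j>k+1$, by \eqref{high} when $j>N$. This contradicts \eqref{psi} for small $\varepsilon$. Conversely, suppose that \eqref{psi} fails in $V$ for some $k$ and $\varepsilon$, our $N$, and $C=\nu\to\infty$. Multiply $z$ by a positive factor so that the left side equals $1$. Then $|z_\nu|\mu_j\le1/\varepsilon$ for $j\le k+1$, while $|z_\nu|\omega\to0$ and $|z_\nu|\mu_j\to0$ for $k+1<j\le N$. By \eqref{high} we must have $k<N$, and a limit of $\ell_{z_\nu,X_\nu}$ violates (i). This proves the last statement.

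Clearly (i) implies (iii). If $\ell$ violates (i), then $\lim_{r\to\infty}r^{-k-1}(r\cdot\ell)$ violates (ii). It remains to show that (iii) fails if (ii) does. Let $k$ be the smallest multiplicity of a zero where $q_\ell$ changes sign from $-$ to $+$, taken over all $\ell\in\Gamma_\infty$ with $\ell(E_1)=0$.

\emph{Step 1.} Let $\ell\in\Gamma_\infty$, $\ell(E_1)=0$, and let $q_\ell$ have such a zero of multiplicity $k$ at $t=0$. By Lemma~\ref{invlem} such an $\ell$ exists. We claim that $z\cdot\ell=\ell^0_k$ in degrees $\le k+1$ for some $z\ne0$.

The coadjoint orbit of $\ell$ is a symplectic manifold contained in $\Gamma_\infty$. On it $E_1$ and $E_2$ define functions $A$ and $B$, and $(A+iB)_Z(\ell)=\ell(Z)$. Put $\theta=H_A^{k-1}B$, so that $A=\theta=0$ and $H_A\theta>0$ at $\ell$. On each nearby integral curve of $H_A$ in $A^{-1}(0)$ the function $B$ changes sign from $-$ to $+$. The zero has multiplicity at least $k$, so it is the zero of $\theta$. Hence $B=e\theta^k+e'A$ near $\ell$ with smooth real $e>0$ and $e'$. With $\zeta=(1+ie')^{-1}$ we get
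\[
f:=\zeta(A+iB)=A+i\zeta e\theta^k .
\]
A bracket of $\re f$ and $\im f$ of length $j$ which contains $\im f$ exactly $l\ge1$ times is divisible by $\theta^{lk-j+1}$ if this exponent is positive. Since $\re\zeta>0$, the functional $Z\mapsto f_Z(\ell)$ is therefore a positive multiple of $\ell^0_k$ in degrees $\le k+1$. By Leibniz' rule and induction, a bracket of $\zeta^{-1}f$ can be computed as if $\zeta$ were constant, modulo the ideal generated by shorter brackets of $f$. This proves the claim.

Letting $r\to0$ in $r^{-k-1}(rz\cdot\ell)$ we find that $\ell^0_k\in\Gamma_\infty$. We also obtain
\begin{equation}\label{rigid}
\ell\in\Gamma_\infty,\quad\ell=\ell^0_k\text{ in degrees}\ge k+1,\quad\ell(E_1)=\ell(Y_{k-1})=0\quad\Longrightarrow\quad\ell=\ell^0_k.
\end{equation}
In fact, $q_\ell$ then has degree $k$ and a sign change from $-$ to $+$. This must be a $k$-fold zero, and it lies at $0$ since $\ell(Y_{k-1})=0$. So $\ell$ vanishes in degrees $\le k$ by the claim.

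\emph{Step 2.} Take $\ell_\nu\in\Gamma$ and $M_\nu\to\infty$ with $\ell_\nu/M_\nu\to\ell^0_k$. Since $\ell^0_k([E_1,Y_{k-1}])=1$, the implicit function theorem lets us arrange that $\ell_\nu(E_1)=\ell_\nu(Y_{k-1})=0$, by composing with $e^{\alpha_\nu\ad Y_{k-1}}e^{t_\nu\ad E_1}$ where $\alpha_\nu,t_\nu\to0$. Let $\ell^{(j)}$ denote the part of degree $j$, and put
\[
r_\nu=\max\Big(M_\nu^{-1/(k+1)},\ \max_{j\le k}\big(|\ell_\nu^{(j)}|/M_\nu\big)^{1/(k+1-j)}\Big),\qquad M'_\nu=M_\nu r_\nu^{k+1}\ge1.
\]
Then $r_\nu\to0$, and a subsequence of $(r_\nu\cdot\ell_\nu)/M'_\nu$ has a limit equal to $\ell^0_k$ in degrees $\ge k+1$. If $M'_\nu\to\infty$ along a further subsequence, then one of the lower parts of the limit has norm $1$, contradicting \eqref{rigid}. Thus $\Gamma$ contains an $\ell$ with $\ell(E_1)=\ell(Y_{k-1})=0$ which equals $c\ell^0_k$ in degrees $\ge k+1$, where $c>0$.

\emph{Step 3.} For $y\in\mathcal N$ the functional $\ell\circ\Ad y$ also equals $c\ell^0_k$ in degrees $\ge k+1$, and it vanishes on $Y_{k-1}$. Composing it with $e^{\alpha\ad Y_{k-1}}$ does not change its restriction to $\fn$, and subtracts $c\alpha$ from its value on $E_1$. We may thus make that value zero. If the resulting elements of $\Gamma$ were unbounded as $y$ varies, we could dilate them by $r=\max_{j\le k}|\ell^{(j)}|^{1/(k+1-j)}\to\infty$ and divide by $cr^{k+1}$. A limit would contradict \eqref{rigid}. So the polynomial map $y\mapsto(\ell\circ\Ad y)|_\fn$ is bounded, hence constant. This means that $\ell$ vanishes on $[\fn,\fn]$, so (iii) fails.
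\end{proof}

\section{The model equation}\label{model}

We regard $\fg$ as the left invariant vector fields on $G$. The model for $P^*$ is
\[
L=E_1-iE_2 .
\]
In general $L$ is not microlocally hypoelliptic at the points of $\Gamma_\infty$, since (ii) says nothing about nearby covectors. But its exact solutions are regular there.

\begin{prop}\label{modelprop}
Assume condition (ii) of Proposition~\ref{equivprop}. If $U$ is continuous and $LU=0$ near the identity $e\in G$, then $(e,\ell)\notin\wf(U)$ for $0\ne\ell\in\Gamma_\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: the normal form.} We may assume $\ell(E_1)=\ell(E_2)=0$, since otherwise $L$ is elliptic at $(e,\ell)$. By Kirillov theory there is a subalgebra $\fh$ which is a maximal isotropic subspace for $\ell([\cdot,\cdot])$, and $\ell+\fh^\perp$ is contained in the coadjoint orbit of $\ell$, see \cite[Sections~1.3 and~3.1]{CG}. As $\ell\ne0$ on $[\fg,\fg]$ we have $\fh\ne\fg$, so $\fh+[\fg,\fg]\ne\fg$. The action of a number of modulus one only multiplies $L$ by a constant, so we may assume that $\fh\subset\fn$. Let $H=\exp\fh$.

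The line $\fn^\perp\subset\fh^\perp$ is fixed by the coadjoint action, so on the orbit the value at $E_1$ can be changed freely. Condition (ii) then shows that
\begin{equation}\label{nosign}
t\mapsto(\ell+\eta)(\Ad y\,Y(t))\quad\text{has no sign change from $-$ to $+$}
\end{equation}
for $y\in\mathcal N$ and $\eta\in\fh^\perp$. Replacing $\eta$ by large multiples of both signs, we see that $\eta(\Ad y\,Y(t))$ never takes both signs. So for fixed $y$ the vectors $\Ad y\,Y(t)$ lie on one half line in $\fn/\fh$. The vector fields defined by the $Y(t)$ on $H\backslash\mathcal N$ are therefore parallel at every point. Near a point where one of them is nonzero, all their brackets are multiples of that one. They generate $\fn$, which acts transitively, so $\dim\fn/\fh\le1$.

\emph{Case 1: $\fh=\fn$.} In the coordinates $y\exp(tE_1)$, $y\in H$, we have $L=\partial_t-iY(t)$, with $Y(t)$ acting as a left invariant vector field on $H$. Here $q_\ell\not\equiv0$, since $\ell\ne0$ vanishes on $E_1$ and $[\fn,\fn]$.

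\emph{Case 2: $\fn=\fh\oplus\br E$.} Then $\fh$ is an ideal in $\fn$. We can choose $E$ so that $Y(t)-\alpha(t)E\in\fh$ with a polynomial $\alpha\ge0$, $\alpha\not\equiv0$. In the coordinates $y\exp(xE)\exp(tE_1)$, $y\in H$, we have
\[
L=\partial_t-i\alpha(t)\partial_x-iW(t,x),\qquad W(t,x)=e^{x\ad E}\big(Y(t)-\alpha(t)E\big)\in\fh .
\]
By \eqref{nosign}, $\alpha(t)\xi+\ell(W(t,x))$ has no sign change from $-$ to $+$ for any real $x$ and $\xi$. So $\beta=\ell(W)/\alpha$ is non-increasing in $t$ on the set where $\alpha>0$. This rational function then has no real poles, so it is analytic and $\partial_t\beta\le0$.

We claim that $\partial_t\beta\not\equiv0$. The set $\mathfrak k$ of all $Z\in\fh$ with $\ell(e^{x\ad E}Z)\equiv0$ is an ideal in $\fn$, because it contains $[\fh,\fh]$. If $\partial_t\beta\equiv0$ then $\mathfrak k$ contains all $\alpha(t')Y(t)-\alpha(t)Y(t')$, so $\fn/\mathfrak k$ is generated by one element. Then $\ell=0$ on $[\fn,\fn]$, which contradicts the maximality of $\fh$.

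\emph{Step 2: the transform.} In both cases $L=L_0-iW(T)$ with $W(T)\in\fh$, where $T=t$ or $T=(t,x)$ and $L_0$ acts in $T$. By the Cauchy--Kovalevsky theorem we can solve
\[
(L_0\tau)\tau^{-1}=iW,\qquad \tau=e\ \text{ when } t=0,
\]
near $T=0$, with $\tau(T)$ in the complexification of $H$. For fixed $T_0$ the components of $\zeta=\log(y\tau(T)\tau(T_0)^{-1})$ are annihilated by $L$. Since $\ell$ vanishes on $[\fh,\fh]$, the map $\ell\circ\log$ is additive on the complexified group. Thus $S=-i\ell(\log\tau)$ satisfies $L_0S=\ell(W)$ and $S(0)=0$. Put $\psi=\re S$.

Take $\theta\in C_0^\infty(H)$ with small support and equal to $1$ near $e$. For $\varkappa>0$ and $\lambda\ge1$ let
\[
v(T)=\int_H U(y,T)\theta(y)\exp\big(-i\lambda\ell'(\zeta)-\lambda\varkappa(\zeta-\zeta_0)^2\big)\,dy ,
\]
where $\ell'\in\fh^*$, $\zeta_0\in\fh$, and the square is the sum of the squares of the coordinates. Since $W$ has divergence zero, $L_0v$ is the same integral with $\theta$ replaced by $L\theta$. For $T_0=0$ and small $T$ we have $\re\zeta^2\ge-C_1|T|^2$ on $\supp\theta$, and $\re\zeta^2\ge c_1>0$ on $\supp d\theta$. Hence, on a fixed neighborhood of $T=0$,
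\begin{equation}\label{vest}
|v|\ls e^{\lambda(\psi+C_1\varkappa|T|^2+\varepsilon)},\qquad |L_0v|\ls e^{\lambda(\psi-c_1\varkappa+\varepsilon)} .
\end{equation}
Given $\varkappa$, we can make $\varepsilon>0$ arbitrarily small by keeping $(T_0,\zeta_0,\ell')$ close to $(0,0,\ell|_\fh)$.

It suffices to find $\varkappa$ such that $v(T_0)=O(e^{-c\lambda})$, $c>0$, uniformly for such parameters. In fact, $v(T_0)$ is the Gaussian FBI transform of $\theta U(\cdot,T_0)$ in the variables $\log y$. Integration in $T_0$ then shows that the FBI transform of $U$ in all variables decays exponentially near $(e,\ell)$. This gives $(e,\ell)\notin\wf(U)$, see \cite[Theorem~3.22]{Fo}.

\emph{Step 3: Case 1.} Here $\psi(t)=\int_0^tq_\ell$. By \eqref{nosign}, $q_\ell$ is negative for small $t>0$ or positive for small $t<0$. So there is a small $t_1$ with $\psi(t_1)<0$ and $\psi\le0$ between $0$ and $t_1$. For small $\varkappa$, \eqref{vest} shows that $v(t_1)$ is exponentially small, and so is $v'$ between $T_0$ and $t_1$. This gives the result.

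\emph{Step 4: Case 2.} The map $T\mapsto z=x+i\int_0^t\alpha$ is a homeomorphism. Near $0$ it is a diffeomorphism for $t\ne0$, and $L_0=-2i\alpha\partial_{\bar z}$ there. Thus $\partial_{\bar z}S=i\beta/2$. This holds in the sense of distributions also across the real axis, since $S$ is continuous. Applying $4\partial_z$ and taking real parts gives
\[
-\Delta_z\psi=\mu,\qquad d\mu=|\partial_t\beta|\,dx\,dt .
\]
Let $\psi_r\ge0$ be the Green potential of $\mu$ in the disc $D_r=\{|z|<r\}$. Then $\psi-\psi_r=\re F$ with $F$ holomorphic in $D_r$.

Since $\partial_t\beta\not\equiv0$ is analytic, $\mu(D_r)\gs r^M$ for some $M$. Therefore $\mu(D_r)\le2^{M+1}\mu(D_{r/2})$ for a sequence $r\to0$. We have $\psi_r(0)\gs\mu(D_{r/2})$. The points with $|z-z'|<r^{M+1}$ contribute $O(r^M)$ to $\psi_r(z)$, since $|z-z'|\ge|x-x'|$ and $\partial_t\beta$ is bounded. The other points contribute $O(\mu(D_r)|\log r|)$. So along the sequence
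\[
\max\psi_r\ls|\log r|\,\psi_r(0).
\]
On $D_r$ we have $|T|\ls r^{c}$ for some $c>0$. Fix a small $r$ in the sequence and put $\varkappa=|\log r|^2\psi_r(0)$. Then $c_1\varkappa\ge2\max\psi_r$ and $C_1\varkappa|T|^2\le\psi_r(0)/2$ on $D_r$.

Let $v_1=e^{-\lambda F}v$. For small $\varepsilon$, \eqref{vest} gives $|\partial_{\bar z}v_1|\ls1/\alpha$ off the real axis, and $|v_1|\ls e^{\lambda(\psi_r(0)/2+\varepsilon)}$ at $\partial D_r$. The area element divided by $\alpha$ is $dx\,dt$. For small $\delta>0$ we have, integrating over a bounded set,
\[
\int|z-z'|^{-1-\delta}dx\,dt\ls\int|\im(z-z')|^{-\delta}dt\le C
\]
uniformly in $z'$, because $\im z$ is a nonconstant polynomial in $t$. So the Cauchy transform of $\partial_{\bar z}v_1$ is continuous and bounded uniformly in $\lambda$. Its difference from $v_1$ is holomorphic in $D_r$ by Morera's theorem. The maximum principle now gives
\[
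|v(T_0)|\ls\exp\lambda\big(\psi(T_0)-\psi_r(T_0)+\psi_r(0)/2+\varepsilon\big).
\]
This is exponentially small for $T_0$ near $0$, since $\psi(0)=0<\psi_r(0)$.
\end{proof}

\section{The a priori estimate}\label{apriori}

In this section we assume condition (ii) of Proposition~\ref{equivprop}. The Fefferman--Phong inequality \cite[Theorem~18.6.8]{Ho} says that $f^w$ is bounded from below if $0\le f\in S(h^{-2},g)$. For real $f\in S(1/h,g)$ the operator $(f^w)^2-(f^2)^w$ is bounded. Hence, if $f_0,\dots,f_l$ are real and $O(\eta)$ in $S(1/h,g)$, then
\begin{equation}\label{FP}
f_0^2\le\sum_{j\ge1}f_j^2\quad\Longrightarrow\quad\mn{f_0^wu}^2\le\sum_{j\ge1}\mn{f_j^wu}^2+C\eta^2\mn u^2 .
\end{equation}

Let $\chi$ vary in a bounded subset of $S^0_{1,0}$, with $0\le\chi\le1$ and compact support in $V\cap\{|\xi|>1\}$. All estimates will be uniform in $\chi$. For $Z\in\ff_j$ put $b_Z=(\chi/\omega)^ja_Z\in S(1/h,g)$. Let $Z_i$ be a homogeneous basis of $\fg$, with degrees $d_i$; we use it to define Euclidean norms on $\fg$ and $\fg^*$. For $0<\delta\le1$ define $A_\delta$ linearly on $\fg$ by $A_\delta(Z_i)=\delta^{d_i}b_{Z_i}^w$. These are bounded self-adjoint operators. Put
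\begin{gather*}
P_\chi=(\chi\bar a/\omega)^w=b_{E_1}^w-ib_{E_2}^w,\qquad \pi_\delta(\exp Z)=e^{iA_\delta(Z)},\\
S_\delta(u)=\sum_i\mn{A_\delta(Z_i)u}+\delta\mn u .
\end{gather*}
For $\phi\in C_0^\infty(G)$ we write $\pi_\delta(\phi)=\int\phi(\gamma)\pi_\delta(\gamma)\,d\gamma$ and $\wt Z\phi(\gamma)=\partial_t\phi(\exp(-tZ)\gamma)|_{t=0}$.

\begin{lem}\label{replem}
For $\gamma$, $\gamma'$ and $Z$ in bounded sets and fixed $\phi$ we have $S_\delta(\pi_\delta(\gamma)u)\ls S_\delta(u)$. Modulo terms of norm $O(\delta S_\delta(u))$ we have
\begin{align}
\partial_t\pi_\delta(\gamma\exp tZ)u|_{t=0}&\equiv i\pi_\delta(\gamma)A_\delta(Z)u,\label{rep1}\\
\pi_\delta(\gamma)\pi_\delta(\gamma')u&\equiv\pi_\delta(\gamma\gamma')u,\label{rep2}\\
iA_\delta(Z)\pi_\delta(\phi)u&\equiv\pi_\delta(\wt Z\phi)u.\label{rep3}
\end{align}
\end{lem}

\begin{proof}
For homogeneous $Z$, $Z'$, Leibniz' rule gives $\{b_Z,b_{Z'}\}=b_{[Z,Z']}+cb_Z+c'b_{Z'}$ with $c,c'\in S(1,g)$, where the bracket is taken in $\ff$. If its degree exceeds $N$, then $|b_{[Z,Z']}|\ls\sum|b_{Z_i}|$ by Lemma~\ref{finlem}. We drop the index $\delta$. The calculus and \eqref{FP} give
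\begin{equation}\label{comm}
i[A(Z),A(Z')]u\equiv A([Z,Z'])u
\end{equation}
with the bracket of $\fg$. Let $\gamma=\exp W$. By \eqref{comm} the derivative of $e^{-itA(W)}A(Z_i)e^{itA(W)}u$ is $O(S(e^{itA(W)}u))$, so Gronwall's lemma gives the first claim. Differentiating $e^{-itA(W)}A(e^{(t-1)\ad W}Z)e^{itA(W)}u$ we then obtain
\begin{equation}\label{rep0}
\pi(\gamma)^{-1}A(Z)\pi(\gamma)u\equiv A(\Ad\gamma^{-1}Z)u .
\end{equation}
By Duhamel's formula and \eqref{rep0}, the derivative of $e^{iA(W)}u$ in the direction $W'$ is congruent to $i\pi(\gamma)A\big(\int_0^1e^{-t\ad W}W'dt\big)u$. This is \eqref{rep1}, by the formula for the differential of the exponential map. Differentiating $\pi(\gamma\exp tZ)\pi(\exp(1-t)Z)u$ gives \eqref{rep2}. Finally, \eqref{rep1} and \eqref{rep0} give $iA(Z)\pi(\gamma)u\equiv\partial_t\pi(\exp(tZ)\gamma)u|_{t=0}$, which implies \eqref{rep3}.
\end{proof}

\begin{lem}\label{distlem}
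There is a constant $C$ such that for each $\ell\in\fg^*$
\[
\dist(\ell,\Gamma)\mn u\le C\sum_i\mn{(A_\delta(Z_i)-\ell(Z_i))u}+o(1)\mn u\qquad\text{as }\delta\to0 .
\]
\end{lem}

\begin{proof}
Put $f_i=\delta^{d_i}b_{Z_i}-\ell(Z_i)$. The numbers $\delta^{d_i}b_{Z_i}(X)$ are the coordinates of $\ell_{z,X}$ with $z=\delta\chi(X)/\omega(X)$. So $\rho_\delta=\inf(\sum f_i^2)^{1/2}$ satisfies $\dist(\ell,\Gamma)-o(1)\le\rho_\delta\le|\ell|$. Write $1=\psi_0+\psi_1$ with real $\psi_j$ bounded in $S(1,g)$, where $h\gs\delta^{1/4}$ on $\supp\psi_0$ and $h\ls\delta^{1/4}$ on $\supp\psi_1$.

The symbols $\rho_\delta\psi_1$ and $\psi_1f_i$ are $O(\delta^{1/4})$ in $S(1/h,g)$, and $(\psi_1f_i)^w=\psi_1^wf_i^w+O(\delta)$. Thus \eqref{FP} bounds $\rho_\delta\mn{\psi_1^wu}$ as required. Since $\psi_0^wA_\delta(Z_i)=O(\delta^{3/4})$, the same bound holds for $|\ell|\,\mn{\psi_0^wu}$. As $|\ell|\ge\dist(\ell,\Gamma)$, the lemma follows.
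\end{proof}

\begin{prop}\label{holderprop}
Let $\mathcal K(\delta,u)=\inf_v\big(\mn{u-v}+S_\delta(v)\big)$. Then
\[
\mathcal K(\delta,u)\le C\delta^{3/4}\big(\mn{P_\chi u}+\mn u\big),\qquad 0<\delta\le1,\quad u\in L^2 .
\]
\end{prop}

\begin{proof}
The supremum of $\delta^{-3/4}\mathcal K(\delta,u)$ is finite, since $S_\delta(u)=O(\delta)$ for fixed $\chi$. If the estimate fails, there are $\chi_\nu$ and $u_\nu$ for which this supremum is $1$ while $\mn{P_{\chi_\nu}u_\nu}+\mn{u_\nu}\to0$. Choose $\delta_\nu$ with $\mathcal K(\delta_\nu,u_\nu)\ge\delta_\nu^{3/4}/2$. Then $\delta_\nu\to0$, because $\mathcal K(\delta,u)\le\mn u$. Put $f_\nu=\delta_\nu^{-3/4}u_\nu$, and let $A_\nu$, $\pi_\nu$, $S_\nu$ correspond to $\chi_\nu$ and $\delta_\nu$. With $P_\nu=A_\nu(E_1)-iA_\nu(E_2)$ we have
\begin{equation}\label{blow}
\mathcal K(\delta_\nu,f_\nu)\ge1/2,\qquad\mn{P_\nu f_\nu}+\delta_\nu\mn{f_\nu}\to0,
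\end{equation}
and $\mathcal K(r\delta_\nu,f_\nu)\le r^{3/4}$ when $r\delta_\nu\le1$. For each fixed $0<r\le1$ we can thus write
\begin{equation}\label{split}
f_\nu=v_\nu+e_\nu,\qquad\mn{e_\nu}\le2r^{3/4},\qquad S_\nu(v_\nu)\le2r^{-N}.
\end{equation}
Let $U_\nu(\gamma)=\pi_\nu(\gamma)f_\nu-f_\nu$ and $|\exp\sum c_iZ_i|=\sum|c_i|^{1/d_i}$. We have $\pi_\delta(r\cdot\gamma)=\pi_{r\delta}(\gamma)$, and $\mn{\pi_\delta(\gamma)u-u}\ls\mathcal K(\delta,u)$ when $|\gamma|=1$. This gives $\mn{U_\nu(\gamma)}\ls|\gamma|^{3/4}$ for $|\gamma|\le1/\delta_\nu$.

\emph{Step 1: the limit.} Take limits along a free ultrafilter. The bounded sequences in $L^2$, modulo those with limit norm zero, form a Hilbert space. Let $\mathcal D$ be the subspace represented by sequences on which $S_\nu$ is bounded, and $\mathcal H$ its closure. By Lemma~\ref{replem} the $\pi_\nu$ define a strongly continuous unitary representation $\pi$ of $G$ on $\mathcal H$.

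By \eqref{split}, $U_\nu(\gamma)$ differs by $O(r^{3/4})$ from $\pi_\nu(\gamma)v_\nu-v_\nu$. This sequence defines an element of $\mathcal D$, and is uniformly locally Lipschitz in $\gamma$ by \eqref{rep1}. So the $U_\nu$ define a continuous map $U\colon G\to\mathcal H$, and integration against test functions commutes with the limit. Applying \eqref{rep2} to $v_\nu$ and letting $r\to0$, we get
\begin{equation}\label{cocycle}
U(\gamma\gamma')=U(\gamma)+\pi(\gamma)U(\gamma'),\qquad\mn{U(\gamma)}\ls|\gamma|^{3/4}.
\end{equation}
Lemma~\ref{distlem} and \eqref{rep3} give
\begin{equation}\label{spec}
\dist(\ell,\Gamma)^2\mn{\pi(\phi)v}^2\le C\sum_i\mn{\pi\big(\wt Z_i\phi-i\ell(Z_i)\phi\big)v}^2
\end{equation}
for $v\in\mathcal D$, hence for $v\in\mathcal H$. Replacing $\delta_\nu$ by $R\delta_\nu$, we obtain \eqref{spec} with the same $C$ for $\gamma\mapsto\pi(R\cdot\gamma)$, $R>0$.

Next we show that $LU=0$. Since $\int L\phi=0$, \eqref{split} and \eqref{rep1} give
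\[
\int(L\phi)U_\nu\,d\gamma=\pi_\nu(L\phi)f_\nu=-i\pi_\nu(\phi)P_\nu(f_\nu-e_\nu)+O(r^{3/4})+o(1).
\]
Take the scalar product with a sequence $v'_\nu$ defining an element of $\mathcal D$. Then $P_\nu^*\pi_\nu(\phi)^*v'_\nu$ is bounded by Lemma~\ref{replem}, so the limit is $O(r^{3/4})$ by \eqref{blow}. As $r$ is arbitrary and $\mathcal D$ is dense, $LU=0$.

We also have $U\ne0$. In fact, suppose $U=0$. Take $\phi$ with integral $1$ and put $v'_\nu=\pi_\nu(\phi)v_\nu$. Then
\[
f_\nu-v'_\nu=-\int\phi\,U_\nu+O(r^{3/4}),\qquad iA_\nu(Z_j)v'_\nu=\int(\wt Z_j\phi)U_\nu+O(r^{3/4})+o(1),
\]
and $\delta_\nu\mn{v'_\nu}\to0$. For small $r$ this contradicts \eqref{blow}.

\emph{Step 2: regularity.} We claim that for any unitary representation satisfying \eqref{spec}, a continuous solution of $LU=0$ satisfying \eqref{cocycle} is $O(|\gamma|)$ at $e$.

Take $\phi$ with integral $1$ and $v=-\int\phi\,U$. Then $U(\gamma)-\pi(\gamma)v=\int\phi(\gamma')U(\gamma\gamma')\,d\gamma'$ is smooth. Let $\ell$ be large and in a small conic neighborhood of a point outside $\Gamma_\infty$, so that $\dist(\ell,\Gamma)\gs|\ell|$. In exponential coordinates $\wt Z_j=-\partial_j+\sum c_{jk}\partial_k$ with $c_{jk}(0)=0$. Therefore
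\[
(\wt Z_j-i\ell(Z_j))(e^{-i\ell}\phi)=e^{-i\ell}\Big(\wt Z_j\phi-i\sum_k\ell(Z_k)c_{jk}\phi\Big).
\]
Let $M_l(\ell)$ be the supremum of $\mn{\pi(e^{-i\ell}\phi)v}$ over all smooth $\phi$ supported in a ball of small radius $\varepsilon$ with $\sum_{|\alpha|\le l}t_l^{|\alpha|}\sup|\partial^\alpha\phi|/\alpha!\le1$. If $t_l>0$ is small enough, multiplication by $c_{jk}$ has norm at most $C\varepsilon$ in this norm, with $C$ independent of $l$. For fixed small $\varepsilon$, \eqref{spec} thus gives $M_l\le M_l/2+C_lM_{l-1}/|\ell|$. Hence $M_l=O(|\ell|^{-l})$ for every $l$.

It follows that for each vector $v'$ the wave front set of $(U,v')$ over $e$ is contained in $\Gamma_\infty$. By Proposition~\ref{modelprop} it is empty. So $(U,v')$ is smooth near $e$, where it vanishes. The claim follows from the uniform boundedness principle.

\emph{Step 3.} Apply Step 2 to the representation $\bigoplus_{j\ge0}\pi(2^j\cdot\gamma)$ and the function $\bigoplus_{j\ge0}2^{-7j/8}U(2^j\cdot\gamma)$. The sum converges locally uniformly by \eqref{cocycle}, and all the hypotheses are preserved. Evaluating at $2^{-j}\cdot\gamma$ gives $\mn{U(\gamma)}\ls2^{-j/8}|\gamma|$ for large $j$. Thus $U=0$, which is a contradiction.
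\end{proof}

Now assume also that $a$ is non-trapping at $K$, with $V$ inside the neighborhood of Definition~\ref{trapdef}. Extend the $\varphi_i$ from a neighborhood of $V\cap\{|\xi|\ge1\}$ to real symbols in $S^0_{1,0}$. Fix $\chi\in S^0_{1,0}$ with $0\le\chi\le1$, supported in $V\cap\{|\xi|>1\}$ and equal to $1$ for large $\xi$ in a conic neighborhood of $K$.

\begin{prop}\label{estprop}
For every $\varepsilon>0$ there is a constant $C$ such that
\[
\mn u\le\varepsilon\mn{P_\chi u}+C\Big(\sum_i\mn{\varphi_i^wu}+\mn{(1-\chi)^wu}+\mn u_{(-1)}\Big),\qquad u\in\mathcal S .
\]
\end{prop}

\begin{proof}
Otherwise there are $u_\nu\in\mathcal S$ of norm $1$ such that $P_\chi u_\nu$ is bounded and the terms in the parenthesis tend to $0$. This remains true if $\chi$ is cut off at a sufficiently high frequency depending on $\nu$. We do so, and suppress the dependence of the symbols on $\nu$. For each $\delta$, Proposition~\ref{holderprop} gives $v_\nu$ with
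\begin{equation}\label{vsplit}
\mn{u_\nu-v_\nu}\ls\delta^{3/4},\qquad\mn{b_{Z_i}^wv_\nu}\ls\delta^{3/4-d_i}.
\end{equation}
Let $\mathcal I$ be the set of bounded sequences of real $c\in S(1,g)$ with $c^wu_\nu\to0$. It contains $\varphi_i$ and $1-\chi$. We shall reach the contradiction $1\in\mathcal I$.

Let $c$ be a bounded sequence of real symbols in $S(1,g)$, and $c_1,\dots,c_l\in\mathcal I$. We claim that $c\in\mathcal I$ if, with a fixed $C$, for every $\eta>0$ there is an $R$ such that
\begin{equation}\label{dom}
|c|\le C\sum|c_j|+\eta\Big(1+\sum|b_{Z_i}|\Big)\qquad\text{when }|\xi|\ge R.
\end{equation}
In fact, cutting off $c$ and $c_j$ to $|\xi|\ge R$ changes their action on $u_\nu$ by $o(1)$, since $\mn{u_\nu}_{(-1)}\to0$. The new symbols are $O(R^{-c_0})$ in $S(1/h,g)$. Applying \eqref{FP} to $v_\nu$ gives
\[
\limsup\mn{c^wu_\nu}\ls\delta^{3/4}+\eta\delta^{-N}+R^{-c_0},
\]
which can be made arbitrarily small. In particular $\mathcal I$ is an ideal, and contains the real sequences bounded in $S(h,g)$.

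Next let $c\in\mathcal I$, $b=b_{E_i}$ and $c'=\{b,c\}$. Then $c'^w-i[b^w,c^w]$ and $[c^w,c'^w]$ have symbols in $S(h,g)$. By \eqref{vsplit}, $c^wv_\nu$ and $c^wc'^wv_\nu$ are $O(\delta^{3/4})+o(1)$, while $b^wv_\nu$ and $b^wc'^wv_\nu$ are $O(\delta^{-1/4})$. Expanding $(i[b^w,c^w]v_\nu,c'^wv_\nu)$ gives $\limsup\mn{c'^wv_\nu}^2\ls\delta^{1/2}$. Hence $c'\in\mathcal I$.

Put $\vartheta=\chi/\omega$. Then $c'=\vartheta H_ic+a_i\{\vartheta,c\}$. The last term is bounded in $S(1,g)$ and is $O(1-\chi+h|b|)$, so it is in $\mathcal I$ by \eqref{dom}. Thus $\vartheta H_i$ preserves $\mathcal I$. For $c_I=\vartheta^{|I|}H_I\varphi_j$ we have $\vartheta H_ic_I=c_{(i,I)}+|I|(H_i\vartheta)c_I$ with $H_i\vartheta\in S(1,g)$. So all $c_I\in\mathcal I$ by induction.

By Definition~\ref{trapdef} and Lemma~\ref{finlem}, $\sum|b_{Z_i}|\to\infty$ uniformly as $|\xi|\to\infty$ on the set where $\chi\ge1/2$ and the sum in \eqref{nontrap} is less than $c/2$. Hence the constant $1$ satisfies \eqref{dom} with the symbols $c_I$ and $1-\chi$ on the right. This completes the proof.
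\end{proof}

\section{The approximate solutions}\label{approx}

We need the following form of Hepp's approximation \cite{He}. Let $e_0$ be the normalized Gaussian $\pi^{-n/4}e^{-|x|^2/2}$. Let $\tau_X$ be the Weyl translation by $X\in\br^{2n}$, so that $\tau_X^{-1}f^w\tau_X=f(\cdot+X)^w$ and $(\tau_Xe_0,e_0)=e^{-|X|^2/4}$.

\begin{lem}\label{hepplem}
Let $f$ be real and bounded with all derivatives, and $|\partial^\alpha f|\le C_\alpha\eta$ for $|\alpha|\ge2$, where $\eta$ is small. Put $D=|df(0)|$. Then $e^{if^w}e_0=\tau_Xe_1$, where $|X|\le2D$ and $e_1$ is in a bounded subset of $\mathcal S$. For every $M$,
\[
(e^{if^w}e_0,e_0)=e^{if(0)}\big(e^{-D^2/4}+O(\eta\w D^{-M})\big).
\]
The bounds depend only on $M$ and the $C_\alpha$.
\end{lem}

\begin{proof}
Solve $X'=-H_f(X)$ and $\theta'=f(X)-df(X)X/2$ with zero initial values. Then $e^{itf^w}e_0=e^{i\theta(t)}\tau_{X(t)}e(t)$, where $e'=ir_t^we$, $e(0)=e_0$, and $r_t$ is the remainder in the first order Taylor expansion of $f$ at $X(t)$. The symbol $r_t$ vanishes of second order at $0$, and its derivatives of order $\ge2$ are $O(\eta)$. Commuting with $x^\alpha D_x^\beta$ and using Gronwall's lemma, we find that $e(t)$ is bounded in $\mathcal S$ for $0\le t\le1$. Hence $e(1)-e_0=O(\eta)$ in $\mathcal S$.

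We have $X(t)=tX'(t)+O(\eta D)$, $df(X)X'=0$ and $f(X)=f(0)$. Thus $|X(1)|=D(1+O(\eta))$ and $\theta(1)=f(0)+O(\eta D^2)$. Since $(\tau_X(e(1)-e_0),e_0)=O(\eta\w X^{-M})$, the lemma follows.
\end{proof}

\begin{prop}\label{necprop}
Assume that condition (iii) of Proposition~\ref{equivprop} fails. Let $V'\subset V_0$ be a closed conic neighborhood of $V$ with semianalytic base, whose projection lies in $O$. Then \eqref{solvest} does not hold for any $s$, $s'$ and $B$ with $\wf(B)\cap V'=\emptyset$.
\end{prop}

\begin{proof}
Take $\ell\in\Gamma$ vanishing on $E_1$ and $[\fn,\fn]$, with $q_\ell$ of odd degree $k$ and $\ell(Y_k)>0$. Consider
\[
\inf\big\{|z|\omega(X)+|\ell_{z,X}-\ell|:\ z\in\bc,\ X\in V',\ |\xi|=\lambda\big\}.
\]
This is comparable to a globally subanalytic function of $\lambda$, and has lower limit $0$ at infinity. Such a function is eventually zero or asymptotic to a multiple of a power of $\lambda$, see \cite{DM}. So there is $0<c\le1$ such that for every large $\lambda$ we can choose $z$ and $X\in V'$ with $|\xi|=\lambda$ and
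\begin{equation}\label{power}
\varepsilon:=|z|\omega(X)\le\lambda^{-c},\qquad|\ell_{z,X}-\ell|\le\lambda^{-c}.
\end{equation}
Since $\ell\ne0$, we have $|z|\gs\lambda^{-C}$ for some $C$.

We now increase the step $N$ of $\fg$, and extend $\ell$ by zero. By \eqref{high}, \eqref{power} remains true up to constants. The exponent $c$ does not depend on $N$, which will be chosen large at the end.

\emph{Step 1: the approximate representation.} Put $h=h(X)$. Take real cutoff functions $\chi$ and $\chi_1$, bounded in $S(1,g)$ and supported in a $g_X$ ball of small fixed radius at $X$. Let $\chi_1=1$ on a smaller ball of fixed radius, and $\chi=1$ on a fixed $g_X$ neighborhood of $\supp\chi_1$. Let $Z\mapsto iA(Z)=iF_Z^w$ be the homomorphism from $\ff$ to the bounded skew-adjoint operators for which $F_{E_1}+iF_{E_2}=z\chi\sigma_P$. The calculus for the constant metric $g_X$ gives by induction
\[
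F_Z\in S(\varepsilon^j/h,g_X),\qquad F_Z-(z\chi a)_Z\in S(\varepsilon^j,g_X),\qquad Z\in\ff_j .
\]
We use affine symplectic coordinates centered at $X$ in which $g_X$ is at most $h$ times the Euclidean metric. This amounts to a unitary conjugation. For $W\in\fg$ we then have
\begin{equation}\label{Fest}
\begin{gathered}
|F_W(0)-\ell(W)|\ls\lambda^{-c}|W|,\qquad|dF_W|\ls\lambda^{-c}h^{-1/2}|W|,\\
|\partial^\alpha F_W|\ls\lambda^{-c}|W|\quad\text{for }|\alpha|\ge2 .
\end{gathered}
\end{equation}

Put $R_0=\lambda^{\epsilon_0}$ and $R_j=R_{j-1}^{3N+2}$ for $1\le j\le N$. All elements of $G$ below have coordinates bounded by fixed powers of $R_N$. We take $\epsilon_0>0$ so small, depending on $N$, that the finitely many such powers which occur are $O(\lambda^{c/4})$. Define $\pi(\exp W)=e^{iA(W)}$ for $W\in\fg$. Since $\mn{A(Z)}\ls\lambda^{1-cN}$ when $Z$ has degree $>N$, the proof of Lemma~\ref{replem} gives \eqref{rep1}--\eqref{rep3} with errors $O(\lambda^{2-cN})$ in operator norm.

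\emph{Step 2: a null solution on the group.} Write $\gamma=\exp(tE_1)y$ with $y\in\mathcal N$. Let $y_i$ be the coordinates of $\log y$ in a homogeneous basis of $\fn$, with degrees $d_i$. Then $\wt E_1-i\wt E_2=-(\partial_t-iY(-t))$, where $Y(-t)$ acts as a right invariant vector field on $\mathcal N$. Solve $\tau'=i\tau Y(-t)$, $\tau(0)=e$, in the complexification of $\mathcal N$. The coordinates $\zeta_i$ of $\zeta=\log(\tau(t)y)$ are annihilated by $\wt E_1-i\wt E_2$. Put
\[
\phi(\gamma)=\chi_0(\gamma)\exp\Big(-i\ell(\zeta)-\sum_i(\zeta_i/R_{d_i})^2\Big).
\]
Here $\chi_0$ is a standard cutoff function equal to $1$ on $2\mathcal B$ and supported in $3\mathcal B$, where $\mathcal B$ is the box $|t|\le R_0$, $|y_i|\le R_0R_{d_i}$.

We shall also evaluate $\phi$ at conjugates of $\gamma$. Let $\rho=R_k^2$ and $y_\alpha=\exp(\alpha Y_{k-1})$ with $|\alpha|\le\rho$. Then
\[
y_\alpha\gamma y_\alpha^{-1}=\exp(tE_1)y',\qquad y'=\exp(\alpha e^{-t\ad E_1}Y_{k-1})\,y\,y_\alpha^{-1}.
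\]
Let $\zeta'$ be the value of $\zeta$ at this point. Since $\ell\circ\log$ is additive on $\mathcal N$, we have
\[
-i\ell(\zeta')=-i\ell(\log y)+i\alpha t\,\ell(Y_k)+\psi(t),\qquad\psi(t)=\int_0^tq_\ell(-t')\,dt'\le C-c't^2
\]
with $c'>0$. Give $t$ degree $1$ and $\alpha$ degree $k$. By the Campbell--Hausdorff formula, $y'_i-y_i$ and $\zeta'_i-y_i$ are homogeneous polynomials of degree $d_i$ in $(t,\alpha,y)$. Apart from a multiple of $t$, they contain only variables of degree $<d_i$. On any fixed multiple of $\mathcal B$ they are therefore
\begin{equation}\label{small}
O(R_{d_i-1}^{3N})=O(R_{d_i}/R_0^2),
\end{equation}
and so are their derivatives with respect to $\alpha/\rho$. It follows that $\phi(y_\alpha\gamma y_\alpha^{-1})$ vanishes outside $4\mathcal B$ and is $O(\lambda^{-\infty})$ outside $\mathcal B$. Likewise $(\wt E_1-i\wt E_2)\phi=O(\lambda^{-\infty})$. By \eqref{rep3},
\begin{equation}\label{null}
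\mn{(\bar z\chi\bar\sigma_P)^w\pi(\phi)}\ls\lambda^{2-cN}.
\end{equation}

\emph{Step 3: the lower bound.} We claim that for some $|\alpha|\le\rho$ the function $u=\pi(\phi)\pi(y_\alpha)e_0$ satisfies
\begin{equation}\label{lower}
\mn u\gs\lambda^{-2n-1}
\end{equation}
if $N$ is large. Choose an even $\theta\in C_0^\infty(-1,1)$ with $\hat\theta\ge0$ and $\hat\theta(0)=1$, and put
\[
\Phi(\gamma)=\int\theta(\alpha/\rho)\,\phi(y_\alpha\gamma y_\alpha^{-1})\,d\alpha/\rho .
\]
By \eqref{rep2}, the corresponding average of $(\pi(\phi)\pi(y_\alpha)e_0,\pi(y_\alpha)e_0)$ is
\begin{equation}\label{average}
\int\Phi(\gamma)\,(\pi(\gamma)e_0,e_0)\,d\gamma+O(\lambda^{2-cN}).
\end{equation}
We have $e^{\psi(t)}=1+O(|t|)$. Using \eqref{small} and integrating by parts in $\alpha$, we find on $\mathcal B$, for every $M$,
\[
\Phi(\gamma)=e^{-i\ell(\log y)}e^{-\sum(y_i/R_{d_i})^2}\Big(\hat\theta\big(\ell(Y_k)\rho t\big)+O\big(R_0^{-1}\w{\rho t}^{-M}\big)\Big).
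\]

Let $W=\log\gamma$ have the coordinates $(t,W_i)$. This change of variables has Jacobian $1$, and $W_i-y_i$ satisfies \eqref{small}. The difference $\ell(W)-\ell(\log y)$ is a polynomial which vanishes for $t=0$ and is linear in $y$, and it involves only the $y_i$ with $d_i\le k$. So it is $O(R_0^{-1}\w{\rho t}^{k})$ on $\mathcal B$. With $D(W)=|dF_W(0)|$, Lemma~\ref{hepplem} and \eqref{Fest} give
\[
(\pi(\gamma)e_0,e_0)=e^{i\ell(W)}\Big(e^{-D(W)^2/4}+O\big(R_0^{-1}\w{D(W)}^{-M}\big)\Big).
\]
Introduce the positive definite quadratic form $\mathcal Q(W)=\rho^2t^2+\sum(W_i/R_{d_i})^2+D(W)^2$. On $\mathcal B$ the integrand in \eqref{average} equals
\[
\hat\theta\big(\ell(Y_k)\rho t\big)\,e^{-\sum(W_i/R_{d_i})^2-D(W)^2/4}+O\big(R_0^{-1}(1+\mathcal Q(W))^{-M}\big)
\]
for every $M$. The first term is nonnegative, and has a positive lower bound where $\mathcal Q$ is small. So its integral is $\gs(\det\mathcal Q)^{-1/2}$, while the integral of the error is $O(R_0^{-1}(\det\mathcal Q)^{-1/2})$. Now $\mathcal Q\le|W|^2+\rho^2t^2+D(W)^2$. The last two terms define a form of rank at most $2n+1$ and norm $O(\lambda^2)$. Hence $(\det\mathcal Q)^{-1/2}\gs\lambda^{-2n-1}$, which proves \eqref{lower}. Observe that the exponent is independent of $N$.

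\emph{Step 4: localization.} Modulo $O(\lambda^{2-cN})$ we have $u=\int\phi(\gamma)\pi(\gamma y_\alpha)e_0\,d\gamma$. By Lemma~\ref{hepplem} and \eqref{Fest}, each $\pi(\gamma y_\alpha)e_0$ is a translate by $o(h^{-1/2})$ of a function in a bounded subset of $\mathcal S$. The symbol $1-\chi_1$ has bounded derivatives, and vanishes on a Euclidean ball of radius $\gs h^{-1/2}\ge\lambda^{c_0/2}$. Thus $u_1=\chi_1^wu$ satisfies $\mn{u-u_1}\ls\lambda^{2-cN}$.

Return to the original coordinates. We have $|\xi|\cong\lambda$ on $\supp\chi$, so $\chi^w$ and $\chi_1^w$ have norms $O(\lambda^{s_2-s_1})$ from $H_{(s_1)}$ to $H_{(s_2)}$. Since $h\le\w\xi^{-c_0}$, the calculus gives, modulo $O(\lambda^{-\infty})$ in every Sobolev space,
\[
u_1\equiv\chi^wu_1,\qquad P^*u_1\equiv\chi^w(\chi\bar\sigma_P)^wu_1,\qquad Bu_1\equiv0,\qquad\chi_2u_1\equiv u_1 .
\]
Here $\chi_2\in C_0^\infty(O)$ equals $1$ near the projection of $V'$, and the radius of $\supp\chi$ is taken small enough. For large $N$ we obtain from \eqref{null} and \eqref{lower} that
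\[
\mn{u_1}_{(-s)}\gs\lambda^{-s}\mn u,\qquad\mn{u_1}_{(-s-n)}\ls\lambda^{-s-n}\mn u,\qquad\mn{P^*u_1}_{(s')}\ls\lambda^{C+s'-cN}\mn u,
\]
with $C$ independent of $N$. If $cN>C+s+s'$, then $\chi_2u_1$ violates \eqref{solvest} as $\lambda\to\infty$.
\end{proof}

\section{The proofs of the theorems}\label{pfsect}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
(a) By Remark~\ref{solvrem} we have \eqref{solvest}. Choose $V$ and $V'$ so small that $V'$ lies over $O$ and does not meet $\wf(B)$. Proposition~\ref{necprop} shows that (iii) holds, and Proposition~\ref{equivprop} gives $(\Psi_\omega)$ in $V$.

(b) For small $V$, Proposition~\ref{equivprop} gives (ii), so Proposition~\ref{estprop} applies. By \eqref{symb} the operator $P_\chi-(\chi/\omega)^wP^*$ is bounded on $L^2$, and it can be absorbed when $\varepsilon$ is small. The $\varphi_i$ vanish on $K$. So for any $\eta>0$ the terms $\mn{\varphi_i^wu}$ and $\mn u_{(-1)}$ are bounded by $\eta\mn u$ plus finitely many terms $\mn{B_ju}$, with $B_j\in\Psi^0_{1,0}$ and $\wf(B_j)\cap K=\emptyset$. Including $(1-\chi)^w$ among the $B_j$, we obtain
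\[
\mn u\le C\mn{(\chi/\omega)^wP^*u}+C\sum_j\mn{B_ju},\qquad u\in\mathcal S .
\]
By the Hahn--Banach theorem every $f\in L^2$ can be written $f=P(\chi/\omega)^wv+\sum B_j^*v_j$ with $v,v_j\in L^2$. The wave front set of the last sum does not meet $K$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invthm}]
Choose analytic homogeneous symplectic coordinates in which $\st=\{\xi'=0\}$ and $x=0$ at $X_0$. The leaves are then parametrized by $x'$. By \eqref{hyp1} the weight in the theorem is equivalent near $X_0$ to the one in \eqref{invscale}. Conjugation with a corresponding elliptic Fourier integral operator preserves solvability \cite[Proposition~26.4.4]{Ho}. It transforms $p+p_s$ as a function, apart from terms in $S^{m-2}$ and terms $H_pc+c'p$ with $c\in S^0$, $c'\in S^{-1}$. These belong to $S(\omega,g)$. By Theorem~\ref{mainthm} and the bound $\omega\ge\w\xi^{m-2+1/\kappa}$, it remains to verify Definition~\ref{trapdef}. We take the coordinates $x'$ as the $\varphi_i$.

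At a given point freeze $\lambda=\w\xi$ and $\varrho$. Put $\xi'=\varrho\eta$, $\xi''=\lambda\eta''$, $\epsilon=\varrho/\lambda$ and $\vartheta=\lambda^{\kappa-1}\varrho^{-\kappa}$. At that point $|\eta|^2+\vartheta^{2/\kappa}=1$, and
\begin{equation}\label{resc}
\wt a:=ha/\omega=\epsilon^{-\kappa}p(x,\epsilon\eta,\eta'')+\vartheta p_s(x,\epsilon\eta,\eta''),\qquad\omega^{-1}H_a=H'_{\wt a}+\epsilon H''_{\wt a}.
\end{equation}
Here $H'$ and $H''$ are the Hamilton fields in $(x',\eta)$ and $(x'',\eta'')$. These expressions are smooth up to $\epsilon=0$, where $\wt a$ becomes $b=Q+\vartheta\,p_s|_{\st}$. If $\mu_1/\omega$ is bounded and $|\xi|\to\infty$, then $\wt a\to0$. By compactness it suffices to show that $b$ and all $H'_Ix'$, $1\le|I|\le\kappa$, formed with $b$, cannot vanish together over $X_0$ when $|\eta|^2+\vartheta^{2/\kappa}=1$.

Suppose they do. The case $|I|=1$ gives $\partial_\eta Q=0$, so $\eta=0$ by \eqref{hyp1}. Then $\vartheta=1$ and $p_s(X_0)=0$. By \eqref{hyp2} the real or the imaginary part of $\partial_{x'}p_s(X_0)$ is a vector $v\ne0$. Along the integral curve of the corresponding $H'_i$ we have $\eta=-tv+O(t^2)$. There
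\[
(H'_1+iH'_2)x'=\partial_\eta Q=t^{\kappa-1}\partial_\eta Q(X_0,-v)+O(t^\kappa).
\]
By \eqref{hyp1}, $H'_Ix'\ne0$ for some $I$ of length $\kappa$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{realcor}]
We keep the coordinates above, and use neighborhoods of $X_0$ in which the leaves are balls in $x'$.

Suppose that $\im p_s$ takes both signs on some leaf in each such neighborhood. By analyticity there are points arbitrarily close to $X_0$ near which $\im p_s=e\theta^k$ on the leaf, with $k$ odd, $e>0$, and $\theta=0$, $d\theta\ne0$ at the point. The level sets of a nondegenerate indefinite quadratic form are symmetric and span the space. So we can choose $\eta$ with $Q+\re p_s=0$ and $\partial_\eta Q\cdot\partial_{x'}\theta>0$. At $(x',\eta)$ the brackets $b_I$ of $b=Q+p_s$ then vanish for $|I|\le k$, and $H_{\re b}^k\im b>0$. At the points $(x,\lambda^{1/2}\eta,\lambda\eta'')$ the scaling in \eqref{resc} gives
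\[
\omega\cong\lambda^{m-3/2},\qquad a_I=\lambda^{(m-3/2)|I|}\big(\lambda^{1/2}b_I+O(1)\big).
\]
Thus $H^k_{\re a}\im a\cong\mu_{k+1}^{k+1}$, while $\omega$ and $\mu_j$, $j\ne k+1$, are $o(\mu_{k+1})$. So \eqref{psi} fails and $P$ is not solvable.

Conversely, suppose that $P$ is not solvable. Then for arbitrarily small $V$ there is $\ell=\lim\ell_{z_\nu,X_\nu}$ violating (iii), and we may assume that $z_\nu/|z_\nu|$ converges. On the coadjoint orbit of $\ell$ the values on $(E_1,E_2)$ fill $\br^2$. In fact, $q_\ell$ is surjective, and $\exp(\alpha Y_{k-1})$ with $k=\deg q_\ell$ translates the value on $E_1$. By the proof of Lemma~\ref{invlem} we can therefore reach points $X_\nu^\pm$ with $|z_\nu|\im p_s(X_\nu^\pm)\to\pm1$, by following the Hamilton fields of $\re z_\nu a$ and $\im z_\nu a$ from $X_\nu$ for bounded times.

With $\lambda=|\xi_\nu|$, these flows change $x''$ and $\xi''/\lambda$ by $O(|z_\nu|\lambda^{m-3}\varrho^2)$. Restoring these coordinates to their values at $X_\nu$ changes $|z_\nu|\im p_s$ by $O(|z_\nu|^2\omega^2)$. Putting $\xi'=0$ changes it by $O(|z_\nu|\omega)$. Both errors tend to $0$, so $\im p_s$ takes both signs on one leaf. By homogeneity this happens arbitrarily close to $X_0$, which completes the proof.
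\end{proof}

\end{document}
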